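\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,esint}
\allowdisplaybreaks
\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\hex}{h_{\rm ex}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Poisson--Nernst--Planck--Fermi systems with unequal ion sizes]{Global classical solutions to Poisson--Nernst--Planck--Fermi systems with unequal ion sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poisson--Nernst--Planck--Fermi systems for ions of finite size are analyzed in a smooth bounded domain of dimension at most three with no-flux boundary conditions. For binary electrolytes with arbitrary ion sizes, diffusivities, and valences, the Liu--Eisenberg model is shown to have a global classical solution for large data. This solution converges exponentially fast to equilibrium and is the only weak solution. The same holds for the Dreyer--Guhlke--M\"uller model if the ions are not smaller than the solvent molecules, and for any number of species having the size of the solvent molecules. The main step, valid for two species and any smooth excess energy that preserves uniform convexity, is a positive lower bound for the solvent fraction. No maximum principle is available for this bound. It is derived from a weak Harnack inequality at a maximum point of the pressure and the smoothing of the composition on a much slower time scale. Regularity then follows from a Liouville theorem.
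\end{abstract}

\maketitle

\section{Introduction}

In biological channels and close to electrodes, ions are so crowded that their volume cannot be neglected. Poisson--Nernst--Planck--Fermi models account for this by a steric potential that becomes infinite when the ions fill all of the available space. The resulting equations are strongly coupled and singular, which raises two questions. Does the steric potential stay bounded along the evolution? Do the equations determine a unique smooth solution for all times? In this paper, we answer both questions affirmatively for binary electrolytes with ions of unequal sizes, without any smallness condition.

\subsection{The model setting}

The volume fractions $u=(u_1,\ldots,u_n)$ of $n\ge2$ species and the electric potential $\Phi$ solve
\begin{align}
 &\pa_tu_i+\diver J_i=0,\quad J_i=-D_iu_i\na\big(a_i\pa_ih(u)+z_i\Phi\big),\label{1.u}\\
 &\lambda^2(\ell^2\Delta-1)\Delta\Phi=\sum_{j=1}^n\frac{z_j}{a_j}u_j+f(x)\quad\mbox{in }\Omega,\ t>0,\label{1.Phi}
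\end{align}
with the initial and boundary conditions
\begin{align}
 &u(\cdot,0)=u^0\ \mbox{in }\Omega,\quad J_i\cdot\nu=0\ \mbox{on }\pa\Omega,\label{1.ic}\\
 &\Phi=\Phi^D,\ \ell\Delta\Phi=0\ \mbox{on }\Gamma_D,\quad
 \na\Phi\cdot\nu=\ell\na\Delta\Phi\cdot\nu=0\ \mbox{on }\Gamma_N.\label{1.bc}
\end{align}
Here, $D_i$ is the diffusivity, $z_i$ the valence, and $a_i$ the volume of an ion relative to a solvent molecule. Furthermore, $\lambda$ is the Debye length, $f$ a background charge, and $\ell$ the correlation length \cite{BSK11}. The choice $\ell=0$ gives the Poisson equation. With the solvent (or void) fraction $u_0=1-\sum_{i=1}^nu_i$, the free energy density is
\begin{equation}\label{1.h}
 h(u)=\sum_{i=1}^n\frac{u_i}{a_i}(\log u_i-1)+u_0(\log u_0-1)+\hex(u),
\end{equation}
and $\pa_ih=\pa h/\pa u_i$. The two standard choices for the excess energy are
\begin{equation}\label{1.hex}
 \hex=-\vartheta\,\bar c\log\bar c,\quad\mbox{where }\bar c=u_0+\sum_{i=1}^n\frac{u_i}{a_i},\quad\vartheta\in\{0,1\}.
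\end{equation}
They lead to
$$
 J_i=-D_i\big(\na u_i-a_iu_i\na\log u_0+\vartheta(a_i-1)u_i\na\log\bar c+z_iu_i\na\Phi\big).
$$
For $\vartheta=0$, this is the extension of Bikerman's model \cite{Bik42} by Liu and Eisenberg \cite{LiEi20}. For $\vartheta=1$, it is the incompressible ideal mixture of Dreyer, Guhlke, and M\"uller \cite{DGM13} with diagonal mobilities; see \cite{GaFu22}. If all $a_i=1$, both reduce to the equations studied by J\"ungel and Massimini \cite{JuMa24}.

Let us review what is known. For $a_i=1$ and mixed boundary conditions, global weak solutions were constructed in \cite{JuMa24} and shown to agree with a strong solution as long as one exists. The existence of strong solutions was not addressed there. For unequal sizes, Liu, Tang, and Zhao \cite{LTZ22} solved the equilibrium problem. They named the preservation of $u_0>0$ and the existence, uniqueness, and regularity of transient solutions as problems to be settled. The convergence of the finite-volume schemes in \cite{GaFu22} is conditional on the nondegeneracy of the solutions. Weak solutions to other steric models can be found in \cite{DDGG20,HKLL26,HiJu24}.

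For general cross-diffusion systems with an entropy, the regularity theory is only partial \cite{BRZ22,GiSt82}. Full regularity has been obtained when suitable functions of $u$ satisfy scalar differential inequalities \cite{Wie92}. Very recently, Bothe \cite{Bot26a,Bot26b} proved the global strong solvability of Maxwell--Stefan systems with additive friction or with three species. These systems have Riemann invariants with flat level sets, as in Temple's class \cite{Tem83}, and invariant rectangles keep the solution away from the boundary of the simplex. Global classical solutions to the two-species Shigesada--Kawasaki--Teramoto system were obtained in \cite{SKT26}. In our problem, one eigenvalue of the diffusion matrix is unbounded, the level sets are curved, and the sets that would keep $u_0$ away from zero can fail to be invariant even without an electric field (Remark \ref{rem.inv}).

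\subsection{Entropy structure}

Let $\varrho=\sum_iz_iu_i/a_i$. The solution to \eqref{1.Phi}, \eqref{1.bc} is $\Phi=\Phi^*+\mathcal K\varrho$, where $\Phi^*$ depends only on the data and $\mathcal K=\lambda^{-2}(1-\ell^2\Delta)^{-1}(-\Delta)^{-1}$ is symmetric and positive. The free energy and the electrochemical potentials
$$
 H(u)=\int_\Omega\Big(h(u)+\varrho\Phi^*+\frac12\varrho\mathcal K\varrho\Big)dx,\quad
 \widetilde\mu_i=\pa_ih(u)+\frac{z_i}{a_i}\Phi
$$
satisfy, along classical solutions,
\begin{equation}\label{1.ei}
 \frac{dH}{dt}+\sum_{i=1}^nD_ia_i\int_\Omega u_i|\na\widetilde\mu_i|^2dx=0.
\end{equation}
We call $p=-\log u_0$ the pressure and set $\kappa_i=D_ia_i$ and $\beta_i=D_i(a_i-1)$. Then \eqref{1.u} becomes
\begin{equation}\label{1.A}
 \pa_tu=\diver(A(u)\na u+b),\quad A_{ij}=\kappa_iu_i\pa_i\pa_jh,\quad b_i=D_iz_iu_i\na\Phi.
\end{equation}
Close to saturation, the pressure diffuses at a rate of order $1/u_0$, while the composition diffuses at a rate of order one.

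\subsection{Main results}

Let $\dom=\{u\in(0,1)^n:u_0>0\}$. Our hypotheses are as follows.
\begin{itemize}
\item[(H1)] Domain: $\Omega\subset\R^d$, $d\le3$, is a smooth bounded domain. The set $\Gamma_D\neq\emptyset$ is a union of components of $\pa\Omega$, and $\Gamma_N=\pa\Omega\setminus\Gamma_D$.
\item[(H2)] Data: $D_i,a_i,\lambda>0$, $\ell\ge0$, $z_i\in\R$, and $f,\Phi^D\in C^\infty(\overline\Omega)$.
\item[(H3)] Initial data: $u^0\in C^1(\overline\Omega;\dom)$.
\item[(H4)] Free energy: $\hex\in C^\infty(\overline\dom)$, and $h$ is uniformly convex on $\dom$.
\end{itemize}
Both choices in \eqref{1.hex} satisfy (H4). Indeed, setting $a_0=1$ and $\xi_0=-\sum_{i=1}^n\xi_i$, we have
$$
 \xi\cdot h''(u)\xi\ge\min_{y\in\R}\sum_{j=0}^n\frac{u_j}{a_j}\Big(\frac{\xi_j}{u_j}-y\Big)^2\ge\frac{1}{\max_ja_j}\sum_{j=0}^n\frac{\xi_j^2}{u_j}.
$$
Under (H1)--(H4), problem \eqref{1.u}--\eqref{1.bc} has a maximal classical solution
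\begin{equation}\label{1.class}
 u\in C^0([0,T);W^{1,4}(\Omega;\R^n))\cap C^\infty(\overline\Omega\times(0,T);\dom),\quad 0<T\le\infty;
\end{equation}
see Section \ref{sec.loc}. We consider two structural conditions.
\begin{itemize}
\item[(A)] $\hex$ is given by \eqref{1.hex}, with all $a_i\ge1$ if $\vartheta=1$. The species can be split into two groups, on each of which $D_i$ and $a_i$ are constant.
\item[(B)] $\hex=0$ and $\beta_1=\cdots=\beta_n$.
\end{itemize}
The splitting in (A) is no restriction if $n=2$. Condition (B) contains the case $a_i=1$ of \cite{JuMa24}, with any number of species and arbitrary diffusivities. The valences are always arbitrary.

\begin{theorem}[Separation from saturation]\label{thm.sep}
Let (H1)--(H4) hold. If $n=2$, or if (A) or (B) holds, then the maximal classical solution satisfies $\inf_{\Omega\times(0,T)}u_0>0$.
\end{theorem}

\begin{theorem}[Global classical solutions]\label{thm.ex}
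Let (H1)--(H3) and either (A) or (B) hold. Then $T=\infty$. Let $u^\infty$ be the unique minimizer of $H$ subject to $\int_\Omega u\,dx=\int_\Omega u^0dx$. Then $u^\infty\in C^\infty(\overline\Omega;\dom)$, and there exists $c>0$ such that for every $k\ge0$,
$$
 \|u(t)-u^\infty\|_{C^k(\overline\Omega)}\le C_ke^{-ct}\quad\mbox{for }t\ge1.
$$
\end{theorem}

A {\em weak solution} on $(0,T')$ is a function with values in $\overline\dom$ such that $u_i,\log u_0\in L^2(0,T';H^1(\Omega))$, $\pa_tu_i\in L^2(0,T';H^1(\Omega)')$, $u(0)=u^0$, and \eqref{1.u} holds with $\Phi=\Phi^*+\mathcal K\varrho$ for test functions in $L^2(0,T';H^1(\Omega))$. No free energy inequality is required.

\begin{theorem}[Uniqueness of weak solutions]\label{thm.un}
Let (H1)--(H4) hold. Every weak solution coincides with the classical solution on their common time interval. In particular, weak solutions are unique and smooth for $t>0$ under (A) or (B).
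\end{theorem}

The main novelty is Theorem \ref{thm.sep} for $n=2$. We explain its proof. Near saturation, there is a modified pressure $w=p+O(1)$ which solves a scalar equation with diffusivity of order $e^w$ and a source bounded by $V\approx1+|\na u|^2+|\na p|^2$. This source is critical, and it may have the unfavorable sign. Suppose that $w$ reaches a large value $M$ for the first time. We show that each dyadic length scale around this point contributes only an amount $S=O(e^{-cM})$ to $w$. As the number of scales is not controlled, this is not yet enough. However, a weak Harnack inequality bounds $M-w$ by $S$ in $L^q$ for $q<5/3$. In turn, the composition solves a scalar equation up to an error of order $M-w$, which bounds $V$ by $(M-w)^2$ in an averaged sense. These two estimates live on different time scales. For $d\le3$, the loss in passing from one to the other is small enough to give a superlinear inequality for $S$. It follows that the contributions are summable, so $w>M-1$ on a set of fixed measure. This is excluded separately. The tools are those of De Giorgi and Moser \cite{LSU68,Mos71}, applied on intrinsic cylinders in the sense of \cite{DiB93}.

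Theorem \ref{thm.ex} then follows from a Liouville theorem. In case (A), it rests on the observation that the integral curves of the fast eigenvector of $A$ all bend in the same direction. In case (B), we use affine functions analogous to those in \cite{Bot26a}. Theorem \ref{thm.un} is proved by the relative entropy method, as in \cite{GHJ26,JuMa24}. Three or more species with unrelated sizes and diffusivities are not covered by Theorems \ref{thm.sep} and \ref{thm.ex}; see Remark \ref{rem.open}.

Section \ref{sec.prep} collects some preparations. Theorems \ref{thm.sep}, \ref{thm.ex}, and \ref{thm.un} are proved in Sections \ref{sec.sep}, \ref{sec.ex}, and \ref{sec.un}, respectively. Section \ref{sec.rem} discusses the assumptions.

\section{Preparations}\label{sec.prep}

Hypotheses (H1)--(H4) are assumed from now on. Since $0\le u_i\le1$, elliptic regularity shows that $\na\Phi$, and hence $b$, is bounded in terms of the data. Mass conservation implies that
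\begin{equation}\label{2.mass}
 |\{p(t)\le C\}|\ge c>0\quad\mbox{for all }t.
\end{equation}

\subsection{A shifted entropy}

The idea of modifying the entropy near $u_i=0$ is used in \cite{BRZ22}. We need a version that is uniform up to $u_0=0$. Let $h_\delta$ be obtained from \eqref{1.h} by replacing $u_i$ with $u_i+\delta$ in the first sum only. We set
$$
 \mu=h_\delta'(u),\quad V=1+|\na\mu|^2,\quad h_\delta(u|\bar u)=h_\delta(u)-h_\delta(\bar u)-\bar\mu\cdot(u-\bar u).
$$

\begin{lemma}\label{lem.shift}
For small $\delta>0$, the matrices $(h_\delta'')^{-1}$ and $G=A(h_\delta'')^{-1}$ extend smoothly to $\overline\dom$, and $\eta\cdot G\eta\ge c|\eta|^2$. Moreover, $|\na\mu|$ is comparable to $|\na u|+|\na p|$, and
\begin{equation}\label{2.rel}
 c|u-\bar u|^2+c\min\{u_0,\bar u_0\}|p-\bar p|^2\le h_\delta(u|\bar u)\le C|\mu-\bar\mu|^2.
\end{equation}
\end{lemma}

\begin{proof}
For $\xi\in\R^n$, let $\pi=\sum_i\xi_i/u_0$, $\chi_i=\pi+(\hex''\xi)_i$, and $\eta=h_\delta''\xi$, so that $\eta_i=\xi_i/(a_i(u_i+\delta))+\chi_i$. We have
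\begin{equation}\label{2.conv}
 \xi\cdot\eta\ge c\bigg(\sum_{i=1}^n\frac{\xi_i^2}{u_i+\delta}+u_0\pi^2\bigg)
\end{equation}
uniformly for small $\delta\ge0$. For $\delta=0$, this follows from (H4), since $\hex''$ is bounded. For $\delta>0$, we use $(1+n\delta)h_\delta''(u)=h''(\widetilde u)+O(\delta)$, where $\widetilde u_i=(u_i+\delta)/(1+n\delta)$.

Let $\|\eta\|^2=\sum_i(u_i+\delta)\eta_i^2$. By the Cauchy--Schwarz inequality, the bracket in \eqref{2.conv} is at most $C\|\eta\|^2$. The formula for $\eta_i$ then gives $u_i\pi^2\le C\|\eta\|^2$ for $i=1,\ldots,n$. Hence $|\xi|+|\pi|\le C\|\eta\|$, with $C$ independent of $\delta$. Since $(A\xi)_i=\kappa_i(u_i+\delta)\eta_i-\kappa_i\delta\chi_i$, we obtain $\eta\cdot A\xi\ge(c-C\sqrt\delta)\|\eta\|^2$. We fix $\delta$ such that this factor is positive.

The linear system for $(\xi,\pi)$, consisting of the formulas for $\eta_i$ and of $\sum_i\xi_i-u_0\pi=0$, has smooth coefficients on $\overline\dom$. By our estimate, it is invertible there. This proves the claims on $(h_\delta'')^{-1}$, $G$, and $\na\mu$. The lower bound in \eqref{2.rel} follows from \eqref{2.conv} and $u_0\log(u_0/\bar u_0)-u_0+\bar u_0\ge\frac12\min\{u_0,\bar u_0\}|p-\bar p|^2$. The upper bound follows from $h_\delta(u|\bar u)\le(\mu-\bar\mu)\cdot(u-\bar u)$ and the lower bound.
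\end{proof}

\subsection{Local solutions and local energy estimates}\label{sec.loc}

By Lemma \ref{lem.shift}, the eigenvalues of $A=Gh_\delta''$ have positive real parts in a neighborhood of $\overline\dom\cap\{u_0>0\}$. The map $u\mapsto b$ is smooth and of lower order. Therefore, Amann's theory of normally elliptic systems \cite[Sections 12--15]{Ama93} provides a maximal solution, which is smooth for $t>0$ by Schauder estimates. Each $u_i$ solves a linear homogeneous drift-diffusion equation and stays positive. This gives \eqref{1.class}. The solution can be continued beyond a finite $T$ if, near $T$, $u_0$ is bounded away from zero and $u(t)$ is bounded in $C^1(\overline\Omega)$.

It is convenient to remove the boundary. If $d<3$, we add $3-d$ periodic variables. We then glue two copies of the domain along the boundary. Using normal coordinates, we obtain a closed connected three-dimensional manifold $\widehat\Omega$ with a Lipschitz metric. The even extension of $u$ is a weak solution to \eqref{1.A} on $\widehat\Omega$ with bounded $b$. Unless stated otherwise, integrals, gradients, and balls $B_r(x)$ refer to $\widehat\Omega$. Small balls satisfy the usual Sobolev and Poincar\'e inequalities uniformly, and the metric becomes Euclidean under blow-up.

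Let $\bar u$ be Lipschitz continuous and independent of time, with $\bar u_0>0$, and let $\zeta$ be Lipschitz continuous. The test function $(\mu-\bar\mu)\zeta^2$ and Lemma \ref{lem.shift} yield
\begin{align}\label{2.en}
 \frac{d}{dt}\int h_\delta(u|\bar u)\zeta^2dx+c\int V\zeta^2dx&\le C\int(1+|\na\bar\mu|^2)\zeta^2dx\\
 &\phantom{xx}+C\int|\mu-\bar\mu|^2\big(|\na\zeta|^2+|\pa_t\zeta^2|\big)dx.\nonumber
\end{align}
For $P=(x,t)$, let $Q_\rho(P)=B_\rho(x)\times(t-\rho^2,t)$. A constant $\bar u$ gives the Caccioppoli inequality
\begin{equation}\label{2.cacc}
 E(P,\rho):=\rho^{-3}\iint_{Q_\rho(P)}V\le C\fint_{Q_{2\rho}(P)}|\mu-\bar\mu|^2+C\rho^2.
\end{equation}
If $T<\infty$, the choice $\zeta=1$ shows that $V$ is integrable up to $T$. Then $u\in L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$, so $u$ and $b$ belong to $C^0([0,T];L^2)$.

\subsection{The equilibrium}

\begin{lemma}\label{lem.eq}
If $T=\infty$, then $u(t)\to u^\infty$ in $L^2(\Omega)$ as $t\to\infty$, where $u^\infty\in C^\infty(\overline\Omega;\dom)$ is the minimizer from Theorem \ref{thm.ex}. Its potentials $\widetilde\mu^\infty$ are constant, and
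\begin{equation}\label{2.H}
 c\|u-u^\infty\|_{L^2(\Omega)}^2\le H(u)-H(u^\infty)\le\int_\Omega(\widetilde\mu-\widetilde\mu^\infty)\cdot(u-u^\infty)dx.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{1.ei}, $J(t_k)\to0$ in $L^2(\Omega)$ for some $t_k\to\infty$. Because of $G\na\mu=-J-b$ and \eqref{2.mass}, $\mu(t_k)$ is bounded in $H^1(\Omega)$. A subsequence of $u(t_k)$ thus converges in $L^2(\Omega)$ to a function $u^\infty$ with $G\na\mu^\infty=-b^\infty$. Hence $u^\infty$ and $p^\infty$ are Lipschitz continuous. Since the fluxes vanish, $u_i^\infty\exp(a_ip^\infty+a_i\pa_i\hex(u^\infty)+z_i\Phi^\infty)$ is constant, and the constant is positive by mass conservation. Consequently, $u^\infty$ has values in $\dom$, $\widetilde\mu^\infty$ is constant, and $u^\infty$ is smooth by bootstrapping. The convexity of $H$ gives \eqref{2.H} for all $u$ with the same masses. Finally, $H(u(t))$ is nonincreasing and tends to $H(u^\infty)$ along the subsequence.
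\end{proof}

\section{Proof of Theorem \ref{thm.sep}}\label{sec.sep}

In case (A), the sums of the $u_i$ over the two groups solve \eqref{1.A} with $n=2$, the same $u_0$, and the corresponding sums of the $b_i$. Apart from Lemma \ref{lem.eq}, which is applied to the original system, this section uses only that $b$ is bounded and, if $T<\infty$, belongs to $C^0([0,T];L^2)$. Thus, it suffices to treat the case $n=2$ and case (B).

\subsection{The equation for the modified pressure}

\begin{lemma}\label{lem.w}
There exist $k_0>0$ and smooth functions $\psi$, $g>0$, $K>0$, and $\Pi_0$ on $\overline\dom$ such that $w=p+\psi(u)$ and the row vector $\Pi=(1,\ldots,1)+u_0\Pi_0$ satisfy
$$
 \Pi=ge^{-w}w',\quad\Pi A=Kw'\quad\mbox{on }\{w>k_0\}.
$$
\end{lemma}

\begin{proof}
It is enough to construct the functions for small $u_0$ and to extend them.

Let $n=2$. We use $(u_1,u_0)$ as coordinates and extend all smooth coefficients to a neighborhood of $\overline\dom$. Since $du_2=u_0dp-du_1$, we can write
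$$
 (A\,du)_1=m_{11}du_1+m_{12}dp,\quad(A\,du)_1+(A\,du)_2=m_{21}du_1+m_{22}dp
$$
with smooth $m_{ij}$, and $m_{22}=\kappa_1u_1+\kappa_2u_2>0$ on $\{u_0=0\}$. By the implicit function theorem, the equation $m_{21}+u_0km_{11}=k(m_{22}+u_0km_{12})$ has a smooth solution $k(u_1,u_0)$ for small $u_0$. We define $\Pi\,du=u_0(dp+k\,du_1)$. Then $\Pi A\,du=(m_{22}+u_0km_{12})(dp+k\,du_1)$. Let $e^{-w}$ be the value at $u_1=0$ of the solution to $du_0/du_1=u_0k$ passing through the given point. It equals $u_0e^{-\psi}$ with smooth $\psi$, and $dw=(1-u_0\pa\psi/\pa u_0)(dp+k\,du_1)$. The claim follows.

In case (B), let $\beta$ be the common value of the $\beta_i$. The affine functions
\begin{equation}\label{3.Psi}
 \Psi(u,\omega)=u_0+\sum_{i=1}^n\frac{\kappa_iu_i}{D_i-\omega}\quad\mbox{satisfy}\quad\Psi_uA=\omega\Psi_u+(\beta+\omega)\Psi p',
\end{equation}
because $\pa_i\Psi=(\beta+\omega)/(D_i-\omega)$ and $(A\,du)_i=D_idu_i+\kappa_iu_idp$. For small $u_0$, the equation $\Psi(u,e^w)=0$, that is, $u_0=e^{-w}\sum_i\kappa_iu_i/(1-D_ie^{-w})$, has a unique large solution $w=p+\psi(u)$. We take $\Pi=-\Psi_u(u,e^w)$ and $g=K=\sum_i\kappa_iu_i/(1-D_ie^{-w})^2$.
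\end{proof}

Let $\widetilde b=\Pi b$, and let $\varphi\in H^1\cap L^\infty$ vanish where $w\le k_0$. Since $|\na\Pi|\le Cu_0\sqrt V$, the test function $\Pi\varphi$ in \eqref{1.A} gives
\begin{equation}\label{3.w}
 \bigg|\int ge^{-w}\pa_tw\,\varphi\,dx+\int(K\na w+\widetilde b)\cdot\na\varphi\,dx\bigg|\le C\int e^{-w}V|\varphi|dx.
\end{equation}
For arbitrary $\varphi\in H^1\cap L^\infty$, the test function $g'(u)\varphi$ gives
\begin{equation}\label{3.g}
 \bigg|\int\pa_tg\,\varphi\,dx\bigg|\le C\int\big(V|\varphi|+\sqrt V|\na\varphi|\big)dx.
\end{equation}
We first exclude saturation on sets of positive measure.

\begin{lemma}\label{lem.meas}
It holds that $\sup_{0<t<T}|\{w(t)>k\}|\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Since $u_0(t)$ converges in $L^2$ as $t\to T$, it suffices to show that the limit is positive a.e. For $T=\infty$, this is Lemma \ref{lem.eq}. Let $T<\infty$, and let $y\in H^1$ solve $\diver(K(T)\na y-\widetilde b(T))=0$ on $\widehat\Omega$. Then $y$ is bounded \cite{Sta65}. Up to a divergence-free field, $K\na w+\widetilde b$ equals $K\na(w+y)+\mathcal E$, where
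$$
 \mathcal E(t)=\widetilde b(t)-\widetilde b(T)-(K(t)-K(T))\na y\to0\quad\mbox{in }L^2\mbox{ as }t\to T.
$$
For large $k$, we set $v=(1-e^{k-w-y})_+$ and $F=\frac12\int ge^yv^2dx$. Observe that $e^yv\pa_tv=e^{k-w}v\pa_tw$ and $\na v\cdot\na(w+y)\ge|\na v|^2$. By \eqref{3.w} with $\varphi=e^kv$ and \eqref{3.g} with $\varphi=e^yv^2$,
$$
 F'+ce^k\|\na v\|_{L^2}^2\le Ce^k\|\mathcal E\|_{L^2}^2+C\int(V+|\na y|^2)dx.
$$
In view of \eqref{2.mass}, the Poincar\'e inequality gives $F\le C\|\na v\|_{L^2}^2$. Hence, for $t_1<T$,
$$
 c|\{u_0(T)=0\}|\le F(T)\le Ce^{-ce^k(T-t_1)}+C\sup_{t_1<t<T}\|\mathcal E\|_{L^2}^2+C\int_{t_1}^T\!\!\int(V+|\na y|^2)dxdt.
$$
We let $k\to\infty$ and then $t_1\to T$.
\end{proof}

Suppose now, for contradiction, that $w$ is unbounded. For every large $M$, there is a point $(x_0,t_0)$ such that
\begin{equation}\label{3.max}
 w\le M\ \mbox{on }\widehat\Omega\times[0,t_0],\quad w(x_0,t_0)=M.
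\end{equation}
We set $\Lambda=e^M$. All constants in the remainder of this section are independent of $M$.

\subsection{Case (B)}

For $M-1\le l\le M$, let $\eta_l(u)=\int_l^\infty(-\Psi(u,e^k))_+dk$ and $\theta_l=\sup_{t\le t_0}|\{w(t)>l\}|$. The integrand is positive exactly if $k<w$, and it is then comparable to $e^{-k}-e^{-w}$. Hence $\Lambda\eta_l$ is comparable to $(w-l)_+^2$. As $\Psi$ is affine in $u$, we have $\na\eta_l'(u)=\Pi\otimes\na(w-l)_+$. Therefore,
$$
 \frac{d}{dt}\int\eta_l\,dx+c\int|\na(w-l)_+|^2dx\le C\theta_l.
$$
By \eqref{2.mass} and the Sobolev inequality, $\|(w-l)_+\|_{L^2}^2\le C\theta_l^{2/3}\|\na(w-l)_+\|_{L^2}^2$. Since $\eta_l(u^0)=0$, we deduce that $\|(w-l)_+\|_{L^2}^2\le C\theta_l^{5/3}$ on $[0,t_0]$. Thus $(l'-l)^2\theta_{l'}\le C\theta_l^{5/3}$ for $l'>l$. Stampacchia's iteration \cite[Lemma 4.1]{Sta65} gives $w\le M-1+C\theta_{M-1}^{1/3}$. By Lemma \ref{lem.meas}, this contradicts \eqref{3.max} for large $M$.

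\subsection{Two species}

Since $t_0\to T$ as $M\to\infty$, we can fix a small $r_0\in(0,1)$ with $t_0>20r_0^2$. We write $B_r=B_r(x_0)$ and introduce, for $r\le r_0$,
\begin{align*}
 &\widetilde Q_r=B_r\times(t_0-r^2/\Lambda,t_0),\quad\zeta_r^2(x)=e^{-\dist(x,x_0)/r},\\
 &I_r(t)=r^{-3}\int V(t)\zeta_r^2dx,\quad S(r)=\int_{t_0-r^2/\Lambda}^{t_0}I_r(t)dt.
\end{align*}
We fix the exponents
\begin{equation}\label{3.exp}
 q=1.6,\quad s=1.04,\quad\alpha=1.98,\quad\gamma=0.01,\quad\mbox{so that}\quad\alpha-\frac{3s}{q}=3\gamma,
\end{equation}
and define
$$
 \mathfrak m=\max_{0<r\le r_0}r^{-\gamma}S(r),\quad N(R)=\mathfrak mR^\gamma+R\quad\mbox{for }R>0.
$$
The maximum is attained, since $S$ is continuous and $S(r)=O(r^2)$ for fixed $M$. Our aim is to prove that $\mathfrak m\to0$ as $M\to\infty$.

{\em Step 1: Dissipation on short time intervals.}

\begin{lemma}\label{lem.slab}
There exist $\gamma_0>0$ and $L\ge1$ such that
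\begin{equation}\label{3.small}
 S(r)\le CM^2\Lambda^{-\gamma_0}\quad\mbox{for }r\le r_0.
\end{equation}
Moreover, for $r\le r_0/2$, $\tau=r^2/\Lambda$, and $L'=L+2$,
\begin{align}
 &S(r)\le\frac14S(2r)+Cr^{-3}\int_{t_0-2\tau}^{t_0-\tau}\!\int_{B_{Lr}}V,\label{3.top1}\\
 &\int_{t_0-\tau}^{t_0}\int_{B_{L'r}}(M-w)^2\le2\int_{t_0-2\tau}^{t_0-\tau}\!\int_{B_{L'r}}(M-w)^2+Cr^5S(2r).\label{3.top2}
\end{align}
\end{lemma}

\begin{proof}
We use \eqref{2.en} with $\zeta=\zeta_r$ and note that $|\mu|\le CM$. Let $F(\sigma)=\int_{t_0-\sigma}^{t_0}(I_r+M^2r^{-2})dt$. A constant $\bar u$ gives $F(r^2)\le CM^2$. The choice $\bar u=u(t_0-\sigma)$ gives $F(\sigma)\le C_0\sigma F'(\sigma)$. Hence $\sigma^{-1/C_0}F(\sigma)$ is nondecreasing, and \eqref{3.small} holds with $\gamma_0=1/C_0$.

Next, let $\bar u=u(t_1)$, where $t_0-2\tau<t_1<t_0-\tau$. By \eqref{2.rel} and \eqref{3.max}, we have $|w-\bar w|^2+|\mu-\bar\mu|^2\le C\Lambda h_\delta(u|\bar u)$. Since $\Lambda r^{-2}\tau=1$, Gronwall's lemma shows that
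$$
 \frac{1}{\Lambda r^3}\sup_{t_1<t<t_0}\int|w(t)-w(t_1)|^2\zeta_r^2dx+S(r)\le C\tau I_r(t_1).
$$
We average over $t_1$. As $I_r\le8I_{2r}$, this gives \eqref{3.top2} for any fixed $L$. Outside $B_{Lr}$, we have $\zeta_r^2\le e^{-L/2}\zeta_{2r}^2$. This gives \eqref{3.top1} if $L$ is large.
\end{proof}

{\em Step 2: A weak Harnack inequality.} The function $Z=e^{M-w}-1$ is nonnegative and vanishes at $(x_0,t_0)$. Let $\phi\in C^{1,1}([0,\infty))$ be convex or concave, and constant on $[1,\infty)$. Suppose that
$$
 (\phi')^2\le\phi_*|\phi''|,\quad|\phi|+|\phi'|\le\Theta,\quad\phi^2\le\Theta\phi_*
$$
for some function $\phi_*\ge0$ and number $\Theta$. We insert $\varphi=-\Lambda\phi'(Z)\zeta^2$ into \eqref{3.w} and $\varphi=\phi(Z)\zeta^2$ into \eqref{3.g}. Since $\pa_tZ=-\Lambda e^{-w}\pa_tw$ and $\na Z=-(1+Z)\na w$, Young's inequality leads to
\begin{align}\label{3.ren}
 \pm\frac{d}{dt}&\int g\phi\zeta^2dx+c\Lambda\int|\phi''||\na Z|^2\zeta^2dx\\
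 &\le C\int\big(\Lambda\phi_*|\na\zeta|^2+|\phi||\pa_t\zeta^2|+\Lambda|\phi''|\zeta^2+\Theta V\zeta^2\big)dx.\nonumber
\end{align}
The upper sign belongs to convex $\phi$ and the lower sign to concave $\phi$.

\begin{lemma}\label{lem.dg}
There exists $\nu_0\in(0,1)$ such that, if $R\le r_0$ and $N(R)/\nu_0\le l\le1$, then
$$
 |\{Z<l\}\cap\widetilde Q_R|\ge\nu_0|\widetilde Q_R|.
$$
\end{lemma}

\begin{proof}
Let $r_j=2^{-j}R$, $l_j=\frac l2(1+2^{-\gamma j/2})$, and $y_j=l^{-2}\fint_{\widetilde Q_{r_j}}(l_j-Z)_+^2$. The set $\{Z<l_{j+1}\}$ fills at most the fraction $C2^{\gamma j}y_j$ of $\widetilde Q_{r_j}$. We apply \eqref{3.ren} with $\phi=(l_{j+1}-Z)_+^2$, $\phi_*=2\phi$, $\Theta=3l$, and a cutoff function between $\widetilde Q_{r_{j+1}}$ and $\widetilde Q_{r_j}$. After rescaling $\widetilde Q_{r_j}$ to unit size, the embedding $L^\infty L^2\cap L^2H^1\hookrightarrow L^{10/3}$ and H\"older's inequality give
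$$
 y_{j+1}\le C(2^{\gamma j}y_j)^{2/5}\Big(y_j+\frac{r_j^2}{l^2}+\frac{S(r_j)}{l}\Big)\le C(2^{\gamma j}y_j)^{2/5}(y_j+\nu_02^{-\gamma j}).
$$
If the claim fails, then $y_0\le\nu_0$. For small $\nu_0$, induction shows that $y_j\le\nu_02^{-\gamma j}$. But $y_j\to1/4$, because $Z$ is continuous and $Z(x_0,t_0)=0$.
\end{proof}

We introduce the paraboloid $\mathcal P=\{(x,t):t<t_0,\ \dist(x,x_0)\le L'\sqrt{\Lambda(t_0-t)}\}$.

\begin{lemma}\label{lem.har}
For $0<r'\le R\le r_0\sqrt\Lambda$, it holds that
\begin{equation}\label{3.har}
 \frac{\Lambda}{(r')^3R^2}\int_{t_0-R^2/\Lambda}^{t_0}\int_{B_{L'r'}}1_{\mathcal P}(M-w)^2\le CM^2\Big(\frac{R}{r'}\Big)^{3s/q}\min\{N(R),1\}^s.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to show that
\begin{equation}\label{3.har2}
 \frac{\Lambda}{R^5}\int_{t_0-R^2/\Lambda}^{t_0-R^2/(4\Lambda)}\int_{B_{L'R}}\min\{Z,1\}^q\le C\min\{N(R),1\}^q.
\end{equation}
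Indeed, summing over the radii $2^{-j}R$ gives the same bound for the integral over $\mathcal P\cap\{t>t_0-R^2/\Lambda\}$. Then \eqref{3.har} follows from $(M-w)^2\le CM^2\min\{Z,1\}^s$ and H\"older's inequality.

Estimate \eqref{3.har2} is trivial unless $N(R)$, and hence $R$, is small. We may thus assume that $3L'R\le r_0$ and $l:=N(R)/\nu_0\le1$. We move $(x_0,t_0)$ to the origin and rescale space by $R$ and time by $R^2/\Lambda$. Let
$$
 v=1+l^{-1}\big(1-(1-Z)_+^2\big).
$$
The functions $\phi=\log v$ and $\phi=v^\eps$, $0<\eps\le3q/5<1$, are concave in $Z$. They are admissible in \eqref{3.ren} with $\phi_*=1$ and $\phi_*=C\phi$, respectively, and they satisfy $\Theta\le C/l$ and $|\phi''|\le C/l^2$. After rescaling, the last two terms in \eqref{3.ren} therefore contribute at most $C(R^2/l^2+S(R)/l)\le C$ on $B_{3L'}\times(-1,0)$.

First, let $\phi=\log v$, and let $\zeta$ be a radially nonincreasing cutoff function between $B_{2L'}$ and $B_{3L'}$. Then $F=\int g\zeta^2\log v\,dx\ge0$ satisfies
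$$
 F'\ge c\|\zeta\na\log v\|_{L^2}^2-F_1,\quad\mbox{where }F_1\ge0,\quad\int_{-1}^0F_1dt\le C.
$$
By Lemma \ref{lem.dg} with radius $R/4$, there is a set $\mathcal T\subset(-1/16,0)$ with $|\mathcal T|\ge c$ such that $|\{v(t)\le3\}\cap B_{1/4}|\ge c$ for $t\in\mathcal T$. The weighted Poincar\'e inequality gives $F\le C+C\|\zeta\na\log v\|_{L^2}$ on $\mathcal T$. Hence $\widetilde F=F+\int_{-1}^tF_1$ is nondecreasing, and $\widetilde F'\ge c(\widetilde F-C)_+^2$ on $\mathcal T$. Since $\widetilde F$ is finite, this forces $\widetilde F(-1/16)\le C$. Setting $U_\sigma=B_{\sigma L'}\times(-1,-1/(4\sigma))$ for $1\le\sigma\le2$, we conclude that
\begin{equation}\label{3.log}
 |\{\log v>k\}\cap U_2|\le C/k\quad\mbox{for all }k>0.
\end{equation}

Second, let $\phi=v^\eps$. Because of the sign in \eqref{3.ren}, the cutoff function has to vanish only on the lateral boundary and at the final time. As $v\ge1$, the inhomogeneous terms can be absorbed, and the parabolic embedding gives
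$$
 \|v^\eps\|_{L^{5/3}(U_\sigma)}\le C(\sigma'-\sigma)^{-2}\|v^\eps\|_{L^1(U_{\sigma'})}\quad\mbox{for }1\le\sigma<\sigma'\le2,
$$
with $C$ independent of $\eps$. Iterating along the exponents $q(3/5)^j$, we find that
\begin{equation}\label{3.rh}
 \|v\|_{L^q(U_\sigma)}\le\big(C(\sigma'-\sigma)^{-C}\big)^{1/\eps-1/q}\|v\|_{L^\eps(U_{\sigma'})}\quad\mbox{for }0<\eps\le q/2.
\end{equation}
The lemma of Bombieri and Giusti \cite[Lemma 2.2.6]{Sal02} states that any positive function with the properties \eqref{3.log} and \eqref{3.rh} satisfies $\|v\|_{L^q(U_1)}\le C$. Since $\min\{Z,1\}\le lv$, this proves \eqref{3.har2}.
\end{proof}

{\em Step 3: Smoothing of the composition.} We now work on standard cylinders and set $Y(P,\rho)=\fint_{Q_\rho(P)}(M-w)^2$. Recall that $E$ is defined in \eqref{2.cacc}.

\begin{lemma}\label{lem.dec}
There exists $\theta\in(0,1/4)$ such that for large $M$, $\rho\le r_0$, and $P\in\widehat\Omega\times[t_0/2,t_0]$,
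$$
 E(P,\theta\rho)\le\theta^\alpha E(P,\rho)+C\big(Y(P,\rho)+\rho^2\big).
$$
\end{lemma}

\begin{proof}
The level curve $\{w=M\}$ is a graph $p=p_M(u_1)$ with $p_M'=-k$. The function $\xi=p-p_M(u_1)$ satisfies $|\xi|\le C(M-w)$ and $|\na\xi|\le C\sqrt V$. Let $\omega_M(u_1)$ be the value of $m_{11}-km_{12}$ on this curve. Then
\begin{equation}\label{3.slow}
 \pa_tu_1=\diver\big(\omega_M(u_1)\na u_1+m_{12}(u)\na\xi+O(\min\{|\xi|,1\})\na u_1+b_1\big).
\end{equation}
As $M\to\infty$, $\omega_M$ converges smoothly to the restriction of $\det(m_{ij})/m_{22}$ to $\{u_0=0\}$. This limit is positive, since $\det(m_{ij})=u_0\det G\det h_\delta''\ge c$ by Lemma \ref{lem.shift} and \eqref{2.conv}.

Let $\bar u_1$ be the mean of $u_1$ over $Q_{2\theta\rho}$. We claim that there is $C_1$ such that for every $\theta\in(0,1/4)$ and some $C_\theta$,
\begin{equation}\label{3.claim}
 \fint_{Q_{2\theta\rho}}|u_1-\bar u_1|^2\le C_1\theta^2E(P,\rho)+C_\theta\big(Y(P,\rho)+\rho^2\big).
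\end{equation}
Otherwise, there is a sequence $(M_j,P_j,\rho_j)$ violating \eqref{3.claim} with $C_\theta=j$. The left-hand side is at most one, and it is at most $C(\theta)E_j$ by the parabolic Poincar\'e inequality. Hence $E_j$ is bounded and $(Y_j+\rho_j^2)/E_j\to0$. We rescale to the unit cylinder. For suitable constants $c_j$, the functions $U_j=(u_1-c_j)/\sqrt{E_j}$ are bounded in $L^2H^1\cap H^1H^{-1}$ on $Q_{3/4}$, by a constant independent of $\theta$. Along a subsequence, $U_j\to U$ and $u$ converge strongly in $L^2$, and $\omega_{M_j}\to\omega$ in $C^1$. Furthermore, $\xi/\sqrt{E_j}\to0$ strongly in $L^2$ and weakly in $L^2H^1$. By \eqref{3.slow}, both $U$ and the limit of $u_1$ solve $\pa_tU=\diver(\omega(u_1)\na U)$. Since $0\le u_1\le1$, the De Giorgi--Nash theorem bounds the H\"older norm of the coefficient, and Schauder estimates \cite{LSU68} give $|U-U(0,0)|^2\le C_2\theta^2$ on $Q_{2\theta}$. Here $C_2$ does not depend on $\theta$ or $C_1$. This is a contradiction if $C_1>C_2$.

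We apply \eqref{2.cacc} on $Q_{2\theta\rho}$, choosing for $\bar u$ the point of the level curve with first component $\bar u_1$. It lies in $\overline\dom$, because $u_1+e^{-p_M(u_1)}\le1$ by \eqref{3.max} and this expression is increasing in $u_1$. As $|\mu-\bar\mu|\le C(|u_1-\bar u_1|+|\xi|)$, we obtain
$$
 E(P,\theta\rho)\le CC_1\theta^2E(P,\rho)+C_\theta'\big(Y(P,\rho)+\rho^2\big).
$$
It remains to choose $\theta$ such that $CC_1\theta^2\le\theta^\alpha$.
\end{proof}

{\em Step 4: A superlinear inequality.} Let $r\le r_0/2$, $\rho=r/\sqrt\Lambda$, and $P_x=(x,t_0-\rho^2)$. In the following sums, $\sigma$ runs through the radii $\theta^{-j}\rho\le r_0/2$, $j\ge1$. We iterate Lemma \ref{lem.dec} and use the bound $E\le CM^2$ from \eqref{2.cacc} at the largest radius:
$$
 E(P_x,\rho)\le CM^2\rho^\alpha+C\sum_\sigma(\rho/\sigma)^\alpha Y(P_x,\sigma).
$$
We average this inequality over $x\in B_{(L+1)r}$. By Fubini's theorem, the average of the left-hand side controls the last term in \eqref{3.top1}. With $r'=\max\{r,\sigma\}$, we also have
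$$
 \fint_{B_{(L+1)r}}Y(P_x,\sigma)dx\le\frac{C}{(r')^3\sigma^2}\int_{t_0-2\sigma^2}^{t_0-\rho^2}\int_{B_{L'r'}}(M-w)^2.
$$
If $\sigma\le r$, the domain of integration lies in $\mathcal P$. If $\sigma>r$, this is true for its part with $t<t_0-\sigma^2/\Lambda$, and the remaining part is estimated by \eqref{3.top2} with radius $\sigma$. We can thus apply Lemma \ref{lem.har} with $R_\sigma=\sqrt{2\Lambda}\,\sigma$. Since $R_\sigma/r'\le R_\sigma/r=\sqrt2\,\sigma/\rho$, relation \eqref{3.exp} leads to
$$
 S(r)\le\frac14S(2r)+CM^2\rho^\alpha+CM^2\sum_\sigma\Big(\frac{r}{R_\sigma}\Big)^{3\gamma}\min\{N(R_\sigma),1\}^s+C\sum_{\sigma>r}\Big(\frac\rho\sigma\Big)^\alpha S(2\sigma).
$$
We insert the definitions of $N$ and $\mathfrak m$ and sum the geometric series, using $s\gamma<3\gamma<s$:
\begin{equation}\label{3.super}
 S(r)\le\Big(\frac12+C\Lambda^{-\alpha/2}\Big)\mathfrak mr^\gamma+CM^2(\mathfrak mr^\gamma)^s+CM^2r^{3\gamma}.
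\end{equation}

{\em Step 5: End of the proof.} Choose $r_*\in(0,r_0]$ such that $S_*:=S(r_*)=\mathfrak mr_*^\gamma$. By \eqref{3.small}, $M^2S_*^{s-1}\to0$ as $M\to\infty$. If $r_*\le r_0/2$, the first two terms on the right-hand side of \eqref{3.super} can therefore be absorbed, and $S_*\le CM^2r_*^{3\gamma}$. If $r_*>r_0/2$, this bound follows directly from \eqref{3.small}. In both cases,
$$
 \mathfrak m^3=S_*^3r_*^{-3\gamma}\le CM^2S_*^2\to0\quad\mbox{as }M\to\infty.
$$
Let $R=\min\{r_0,\nu_0/2\}$. For large $M$, we have $N(R)\le\nu_0$, so Lemma \ref{lem.dg} applies with $l=1$. Hence there is a time $t$ at which $|\{w(t)>M-\log2\}|\ge\nu_0|B_R|$. This contradicts Lemma \ref{lem.meas} and proves Theorem \ref{thm.sep}.

\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

By Theorem \ref{thm.sep}, the solution takes values in $\dom_\varkappa=\overline\dom\cap\{u_0\ge\varkappa\}$ for some $\varkappa>0$. On this set, $A$ and $h_\delta$ are smooth. In particular, \eqref{2.cacc} holds for all weak solutions to \eqref{1.A} with values in $\dom_\varkappa$ and locally square integrable gradient.

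\subsection{Reduction to ancient solutions}

Let $X(P,\rho)$ denote the mean of $|u-(u)_{Q_\rho(P)}|^2$ over $Q_\rho(P)$, where $(u)_Q$ is the mean of $u$ over $Q$. The following lemma is the usual partial regularity estimate \cite{BRZ22,GiSt82}.

\begin{lemma}\label{lem.eps}
There exist $\eps_0,\theta\in(0,1)$ such that $X(P,\rho)+\rho\le2\eps_0$ implies that
$$
 X(P,\theta\rho)+\theta\rho\le\tfrac12\big(X(P,\rho)+\rho\big).
$$
\end{lemma}

\begin{proof}
Consider a sequence with $\eps_j^2=X(P_j,\rho_j)+\rho_j\to0$. By \eqref{2.cacc}, the rescaled functions $(u-(u)_{Q_{\rho_j}})/\eps_j$ are relatively compact in $L^2(Q_{1/2})$. Every limit solves a parabolic system $\pa_tU=A(u_*)\Delta U$ with constant $u_*\in\dom_\varkappa$. Its mean square oscillation on $Q_\theta$ is thus at most $C\theta^2$. The lemma follows by contradiction if $C\theta^2+\theta<1/2$.
\end{proof}

An {\em ancient solution} is a weak solution to $\pa_tu=\diver(A(u)\na u)$ in $\R^3\times(-\infty,0)$ with values in $\dom_\varkappa$. By \eqref{2.cacc} and the Aubin--Lions lemma, the ancient solutions form a compact set with respect to convergence in $L^2(Q_R)$ for all $R$. By scaling, Lemma \ref{lem.eps} gives for these solutions
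\begin{equation}\label{4.dec}
 X(P,\rho)\le\eps_0\quad\Longrightarrow\quad X(P,\theta\rho)\le\tfrac12X(P,\rho).
\end{equation}

\begin{lemma}\label{lem.touch}
Let $u$ be a nonconstant ancient solution with essential range $\mathcal R$. Let $W$, $\omega>0$, and $\Upsilon$ be smooth near $\mathcal R$, with $\min_{\mathcal R}W=0$ and
\begin{equation}\label{4.W}
 W'A=\omega W'+W\Upsilon,\quad\xi\cdot W''A\xi\le C|\xi||W'\xi|\quad\mbox{on }\mathcal R,\ \xi\in\R^n.
\end{equation}
Then there exists a nonconstant ancient solution with values in $\mathcal R\cap\{W=0\}$.
\end{lemma}

\begin{proof}
For every $P$, we have $X(P,\rho)>\eps_0$ for all large $\rho$. Otherwise, \eqref{4.dec} would show that $u$ is constant up to the time of $P$. Then $X(0,\rho)\to0$ as $\rho\to\infty$, and $u$ would be constant, again by \eqref{4.dec}.

Choose Lebesgue points $P_j$ with $W(u(P_j))\to0$. By continuity, there are radii with $X(P_j,\rho_j)=\eps_0$. We rescale $Q_{\rho_j}(P_j)$ to $Q_1$ and pass to a limit $U$. This is an ancient solution with values in $\mathcal R$, and it is nonconstant since its mean square oscillation on $Q_1$ equals $\eps_0$. By \eqref{4.dec}, the means of the rescaled functions over $Q_\rho$ differ from $u(P_j)$ by at most $C\rho^c$ for $\rho\le1$. By \eqref{4.dec} and Campanato's criterion, $U$ is H\"older continuous, hence smooth, in some closed backward cylinder at the origin. Consequently, $v=W(U)\ge0$ vanishes at the origin.

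It follows from \eqref{4.W} that
$$
 \pa_tv\ge\diver\big(\omega(U)\na v+v\Upsilon(U)\na U\big)-C|\na U||\na v|.
$$
By the strong maximum principle, $v=0$ in a small backward cylinder. Moreover, $v_\eps=\log(v+\eps)$ satisfies, in all of $\R^3\times(-\infty,0)$,
$$
 \pa_tv_\eps\ge\diver\big(\omega\na v_\eps+O(|\na U|)\big)+c|\na v_\eps|^2-C|\na U|^2.
$$
Thus $\|\na v_\eps\|_{L^2(Q_R)}^2\le C_R|\log\eps|$ for small $\eps$. We divide the inequality by $|\log\eps|$ and let $\eps\to0$. Since $v_\eps/|\log\eps|\to-1_{\{v=0\}}$, the function $1_{\{v=0\}}$ is independent of $x$ and nonincreasing in $t$. Hence $v\equiv0$.
\end{proof}

\subsection{The Liouville theorem}

Let $n=2$ and let (A) hold. Then $\pa_1\pa_2h=1/u_0-\vartheta(1-1/a_1)(1-1/a_2)/\bar c>0$, so the off-diagonal entries of $A$ are positive in $\dom$. Hence $A$ has two distinct positive eigenvalues there. The larger one has a smooth eigenvector $r(u)$ with $r_1,r_2>0$ and $r_1+r_2=1$.

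\begin{lemma}\label{lem.curv}
Throughout $\dom$, the derivative of $r_1$ along $r$ has the sign of $\beta_1-\beta_2$ if $\vartheta=0$, and the sign of $a_1\beta_1-a_2\beta_2$ if $\vartheta=1$.
\end{lemma}

\begin{proof}
The vector $r$ is determined by $\Sigma(u,r):=(Ar)_1/r_1-(Ar)_2/r_2=0$, and the derivative of $\Sigma$ with respect to $r_1=1-r_2$ is negative. Therefore, we have to find the sign of the derivative $\dot\Sigma$ along the straight line through $u$ with fixed direction $r$. On this line, $u_i/r_i$, $u_0$, and $\bar c$ have the slopes $1$, $-1$, and $c'=\sum_jr_j/a_j-1$, respectively. Thus
$$
 E_i=\kappa_i(u_i/r_i+u_0)\quad\mbox{and}\quad F_i=\beta_i(c'u_i/r_i-\bar c)
$$
are constant on the line, and
$$
 \frac{(Ar)_i}{r_i}=D_i+\frac{u_i}{r_i}\Big(\frac{\kappa_i}{u_0}+\vartheta\frac{\beta_ic'}{\bar c}\Big)=(\vartheta-1)\beta_i+\frac{E_i}{u_0}+\vartheta\frac{F_i}{\bar c}.
$$
If $\vartheta=0$, then $\Sigma=0$ implies that $\dot\Sigma=(E_1-E_2)/u_0^2=(\beta_1-\beta_2)/u_0$.

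Let $\vartheta=1$ and $\Gamma=\bar c+c'u_0=\sum_j(u_j+u_0r_j)/a_j>0$. Now $\Sigma=0$ implies that $\dot\Sigma=(E_1-E_2)\Gamma/(u_0^2\bar c)$. Set $y_i=c'E_i-F_i=c'E_i/a_i+\beta_i\Gamma$. The eigenvalue $\omega$ belonging to $r$ satisfies $\omega u_0\bar c=\Gamma E_i-u_0y_i$ for $i=1,2$. Hence $\dot\Sigma$ has the sign of $y_1-y_2$, and
\begin{equation}\label{4.y}
 (a_i-c'u_0/\Gamma)y_i=a_i\beta_i\Gamma+c'\omega u_0\bar c/\Gamma.
\end{equation}
The factors of $y_i$ are positive, since $c'\le0$. Furthermore, $\sum_ir_iE_i/\kappa_i=1$ and $\sum_ir_iF_i/\kappa_i=c'$, so that $\sum_ir_iy_i/\kappa_i=0$. Thus $y_1$ and $y_2$ have opposite signs or both vanish. Subtracting the two equations \eqref{4.y} proves the claim.
\end{proof}

\begin{lemma}[Liouville theorem]\label{lem.liou}
Under (A) or (B), all ancient solutions are constant.
\end{lemma}

\begin{proof}
Recall that, by the De Giorgi--Nash theorem, bounded ancient solutions to scalar uniformly parabolic equations in divergence form are constant.

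{\em Case (A).} If the sums over the two groups are constant, then so are $u_0$ and $\bar c$, and each $u_i$ solves a heat equation. We may therefore assume that $n=2$. Let $u$ be nonconstant, with essential range $\mathcal R$. If $\mathcal R$ meets $\{u_i=0\}$, Lemma \ref{lem.touch} applies to $W=u_i$. It produces a nonconstant solution with one vanishing component, which is impossible since the other component then solves a scalar equation. Hence $\mathcal R$ is a compact subset of $\dom$.

Along the flow of $r$, both $u_1$ and $u_2$ increase, and $u_0$ decreases with unit speed. For $u\in\dom$ with $u_0>\varkappa/2$, let $W_0(u)$ be the value of $u_1$ at which the orbit of $u$ reaches $\{u_0=\varkappa/2\}$. Then $W_0$ is smooth, $W_0'\neq0$, and $W_0'r=0$. In particular, $W_0'$ is a left eigenvector for the smaller eigenvalue, and $\pa_1W_0-\pa_2W_0$ never vanishes. Differentiating $W_0'r=0$ along $r$ gives
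$$
 r\cdot W_0''r=-(r_1'r)(\pa_1W_0-\pa_2W_0).
$$
By Lemma \ref{lem.curv}, we can choose the sign and the constant in $W=\pm W_0+\mbox{const}$ such that $r\cdot W''r\le0$ and $\min_{\mathcal R}W=0$. Every $\xi$ is a multiple of $r$ up to an error $O(|W'\xi|)$, so \eqref{4.W} holds. Lemma \ref{lem.touch} provides a nonconstant solution $U$ with $W(U)=0$. All spatial derivatives of $U$ are parallel to $r(U)$. Hence $A(U)\na U$ is a positive multiple of $\na U$, and each component solves a scalar equation. This is a contradiction.

{\em Case (B).} Suppose that there are nonconstant ancient solutions, and choose one whose essential range $\mathcal R$ has minimal affine dimension. By Lemma \ref{lem.touch}, an affine function $W$ with \eqref{4.W} and $\min_{\mathcal R}W=0$ vanishes on $\mathcal R$. Thus each $u_i$ is either zero or bounded away from zero. We discard the vanishing species and denote the distinct diffusivities of the others by $d_1<\cdots<d_m$.

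The function $\Psi(u,\cdot)$ from \eqref{3.Psi} is strictly increasing on each of the intervals $(d_1,d_2)$, \ldots, $(d_m,\infty)$, and it has one zero $\omega_k(u)$ in the $k$th interval. The function $W=\Psi(\cdot,\max_{\mathcal R}\omega_k)$ satisfies \eqref{4.W} and has minimum zero on $\mathcal R$. Hence all $\omega_k$ are constant on $\mathcal R$. Factorizing the rational function $\Psi(u,\cdot)$ and using $\kappa_i=D_i+\beta$, we find that
$$
 1=\Psi(u,-\beta)=u_0\prod_{k=1}^m\frac{\omega_k+\beta}{d_k+\beta}.
$$
So $u_0$ is constant, and each $u_i$ solves a heat equation. This is again a contradiction.
\end{proof}

\subsection{End of the proof}

We return to the maximal classical solution and fix $t_*\in(0,T)$. Then $X(P,\rho)\to0$ as $\rho\to0$, uniformly for $P\in\widehat\Omega\times[t_*,T)$. Otherwise, a sequence of rescalings would converge to a nonconstant ancient solution, since the rescaled drift $\rho b$ tends to zero. By Lemma \ref{lem.eps} and Campanato's criterion, $u$ is uniformly H\"older continuous on $\overline\Omega\times[t_*,T)$. The same is then true for $A(u)$ and $b$ on the original domain. Schauder estimates for the conormal problem bound $\na u$ in a H\"older norm for $t$ away from $t_*$. By Section \ref{sec.loc}, $T=\infty$. Bootstrapping bounds all derivatives of $u$ uniformly for $t\ge1$.

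By Lemma \ref{lem.eq} and interpolation, $u(t)\to u^\infty$ uniformly, so $u_i\ge c>0$ for $t\ge1$. As $u-u^\infty$ has mean zero, \eqref{2.H} and the Poincar\'e inequality give $H(u)-H(u^\infty)\le C\|\na\widetilde\mu\|_{L^2(\Omega)}^2$. By \eqref{1.ei}, the right-hand side is at most $-C\,dH/dt$. Hence $u(t)-u^\infty$ decays exponentially in $L^2(\Omega)$ and, by interpolation, in every $C^k(\overline\Omega)$. This proves Theorem \ref{thm.ex}.

\section{Proof of Theorem \ref{thm.un}}\label{sec.un}

Let $u$ be a weak solution and $\bar u$ the classical solution, considered on a compact common time interval. There, $\bar u_0\ge c$ and $\|\na\bar u\|_{L^4(\Omega)}\le C$. We have $\mu\in L^2H^1$ and $\frac{d}{dt}\int_\Omega h_\delta(u)dx=\langle\pa_tu,\mu\rangle$. To justify this, we replace $u_0$ with $u_0+\eps$ in the term $u_0(\log u_0-1)$ and observe that $\log(u_0+\eps)\to\log u_0$ in $L^2H^1$. With $R=\mu-\bar\mu-h_\delta''(\bar u)(u-\bar u)$, it follows that
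$$
 \frac{d}{dt}\int_\Omega h_\delta(u|\bar u)dx=\int_\Omega(J-\bar J):\na(\mu-\bar\mu)dx+\int_\Omega\bar J:\na R\,dx,
$$
where $J=-G(u)\na\mu-b$ and
$$
 \na R=\big(I-h_\delta''(\bar u)h_\delta''(u)^{-1}\big)\na\mu-\big(\na h_\delta''(\bar u)\big)(u-\bar u).
$$
By Lemma \ref{lem.shift}, $G$ and $(h_\delta'')^{-1}$ are Lipschitz continuous on $\overline\dom$. Therefore,
\begin{align*}
 |\na R|&\le C|u-\bar u|\big(|\na(\mu-\bar\mu)|+|\na\bar u|\big),\\
 |\na(u-\bar u)|&\le C|\na(\mu-\bar\mu)|+C|u-\bar u||\na\bar u|.
\end{align*}
Moreover, $\|b-\bar b\|_{L^2(\Omega)}\le C\|u-\bar u\|_{L^2(\Omega)}$. The coercivity of $G$ and Young's inequality give
$$
 \frac{d}{dt}\int_\Omega h_\delta(u|\bar u)dx+c\|\na(u-\bar u)\|_{L^2(\Omega)}^2\le C\int_\Omega|u-\bar u|^2(1+|\na\bar u|^2)dx\le C\|u-\bar u\|_{L^4(\Omega)}^2.
$$
Since $d\le3$, the last term is at most $\frac c2\|\na(u-\bar u)\|_{L^2(\Omega)}^2+C\|u-\bar u\|_{L^2(\Omega)}^2$. By \eqref{2.rel} and Gronwall's lemma, $u=\bar u$.

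\section{Remarks on the assumptions}\label{sec.rem}

\begin{remark}[Lack of invariant regions]\label{rem.inv}\rm
Let $n=2$, $\hex=0$, and $\kappa_1\neq\kappa_2$. The construction in Lemma \ref{lem.w} shows that, to leading order as $M\to\infty$, the set $\{w\le M\}$ is given by
$$
 u_0\ge Ce^{-M}\big(\kappa_1u_1+\kappa_2(1-u_1)\big)^\sigma,\quad\mbox{where }\sigma=\frac{D_1-D_2}{\kappa_1-\kappa_2}.
$$
For $0<\sigma<1$, this set is not convex, so it violates the necessary condition for invariance from \cite{CCS77}. This happens, for instance, whenever $a_1=a_2>1$ and $D_1\neq D_2$. The proof of Theorem \ref{thm.sep} does not depend on the sign of the curvature.
\qed\end{remark}

\begin{remark}[Role of the dimension]\rm
In dimension $d$, the weak Harnack inequality holds for $q<1+2/d$, while Step 4 requires $ds/q<2$ for some $s>1$. These conditions are compatible exactly if $d^2<2(d+2)$, that is, if $d\le3$. We do not know whether Theorem \ref{thm.sep} holds for two species in higher dimensions.
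\qed\end{remark}

\begin{remark}[Open cases]\label{rem.open}\rm
For three or more species with unrelated sizes and diffusivities, the left eigenvector fields of $A$ are in general not integrable, and neither Lemma \ref{lem.w} nor Lemma \ref{lem.liou} is available. Global regularity remains open in this case. This includes the variant of \cite{LiEi20,LTZ22} in which water is a further diffusing species, unless (A) or (B) holds. We have also not treated reactions or the mixed boundary conditions for the ions that are allowed in \cite{JuMa24}.
\qed\end{remark}

\end{document}
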